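# Complete families in bi-involution on nilpotent and solvable Lie algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper proves the generalised argument shift conjecture of Bolsinov and Zhang for all nilpotent Lie algebras. For solvable algebraic Lie algebras it proves the same statement with rational functions, and with polynomials when the generic stabiliser is unipotent. The conjecture for an arbitrary Lie algebra is not settled here. One step uses a divisibility condition like one in Phommady's work on parabolic contractions [Pho].

### Functions in bi-involution

Let $\mathfrak g$ be a finite-dimensional Lie algebra over a field $k$ of characteristic zero. For $\xi\in\mathfrak g^*$, put $\phi_\xi(u,v)=\xi([u,v])$. The index $\operatorname{ind}\mathfrak g$ is the least dimension of $\ker\phi_\xi$, and $\xi$ is *regular* if it attains this minimum. Set
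$$c(\mathfrak g)=\tfrac12(\dim\mathfrak g+\operatorname{ind}\mathfrak g).$$

Fix $a\in\mathfrak g^*$. The algebra $S(\mathfrak g)=k[\mathfrak g^*]$ and its fraction field carry two Poisson brackets,
$$\{f,g\}(x)=\phi_x(df,dg),\qquad \{f,g\}_a(x)=\phi_a(df,dg).$$
A family of functions is *in bi-involution* if both brackets vanish on it. Its transcendence degree is then at most $c(\mathfrak g)$, and it is *complete* if equality holds.

**Conjecture** (Bolsinov–Zhang [BZ]; see also [BIT]). *For every $\mathfrak g$ and every regular $a$, there is a complete family of polynomials in bi-involution.*

### Shifts of invariants and of semi-invariants

The *shifts* of a polynomial $f$ are the coefficients of $f(x+ta)$ as a polynomial in $t$. Mishchenko and Fomenko [MF] showed that the shifts of invariants are in bi-involution, and that they form a complete family when $\mathfrak g$ is semisimple.

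Bolsinov [Bol] proved that, for regular $a$, the shifts of local invariants are complete exactly when the singular elements have codimension at least $2$. When they contain a divisor, further functions are needed.

Izosimov [Izo] added the shifts of the semi-invariant defining that divisor. The enlarged family is complete when the stabilisers at general points of the divisor are products of an abelian algebra with the non-abelian algebra of dimension $2$. This is the earlier construction closest to ours. It adds nothing for a nilpotent Lie algebra, whose semi-invariants are all invariants.

For the first bracket alone, complete families of polynomials were constructed by Vergne [Ver] in the nilpotent case and by Sadetov [Sad] in general. They need not commute for the second bracket. Kozlov [Koz] has studied the existence of local functions in bi-involution.

The conjecture has also been checked in low dimensions and for various explicit series; see [BZ, BIT]. To my knowledge, it was open for nilpotent Lie algebras.

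### The factorisation method

Phommady obtains semi-invariants as factors of invariants of a contraction. He studies them by evaluation at points with coefficients in a polynomial ring. A central fact in the cases he treats is that every semi-invariant divides an invariant, so that the weights form a group.

These three ingredients have loose analogues below. We extract a semi-invariant $p$ as the common factor of a stable family of minors. We evaluate at the point $x+ta$ and look for invariants modulo $p(x+ta)$. Finally, a divisibility condition of the same kind turns the resulting rational functions into polynomials.

### Main results

**Main theorem.** *Let $\mathfrak g$ be a finite-dimensional Lie algebra over $k$.*

$(*)$ *If $\mathfrak g$ is nilpotent, then for every $a\in\mathfrak g^*$, regular or not, there is a complete family of polynomials in bi-involution. The same holds if $\mathfrak g$ has a nilpotent subalgebra $\mathfrak n$ with $c(\mathfrak n)=c(\mathfrak g)$.*

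$(**)$ *Suppose that $k$ is algebraically closed and that $\mathfrak g$ is the Lie algebra of a connected solvable linear algebraic group. For every regular $a$, there is a complete family of rational functions in bi-involution. If the generic coadjoint stabiliser has unipotent identity component, there is a complete family of polynomials in bi-involution for every $a$.*

The proof starts from a stable commutative subspace of $S(\mathfrak g)$, supplied by Vergne's construction, and has three steps.

- **Step 1.** Construct a space $L$ of differentials, of dimension $c(\mathfrak g)$, on which both brackets vanish (§3.1).
- **Step 2.** Show that $L$ is spanned by the differentials of a field of rational functions. This field consists of invariants of an algebraic group attached to $p$ (§§3.2–3.3).
- **Step 3.** Give a condition under which that field is generated by polynomials (§3.4).

Section 4 applies these steps to nilpotent and solvable Lie algebras. Section 5 describes where the method stops.

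## 2. Notation, first definitions

### 2.1. General notation

Let $G$ be a connected linear algebraic group over $k$ with Lie algebra $\mathfrak g$. Put $F=k(\mathfrak g^*)$, and let $x\in\mathfrak g^*\otimes F$ be the generic point. For a $k$-vector space $V$, write $V_F$, $V_F[t]$ and $V_F(t)$ for its tensor products with $F$, $F[t]$ and $F(t)$. Put $\mathfrak g^x=\ker\phi_x\subset\mathfrak g_F$.

A function $f\in F$ has a differential $df\in\mathfrak g_F$. We identify a $k$-derivation $\partial$ of $F$ with $\eta=\partial x\in\mathfrak g_F^*$, so that $\partial f=\eta(df)$.

For a subfield $\kappa$ with $k\subset\kappa\subset F$, let $d\kappa$ be the $F$-span of its differentials. Its dimension is $\operatorname{trdeg}_k\kappa$. Its annihilator consists of the derivations that kill $\kappa$.

Put
$$y=x+ta,\qquad \phi=\phi_y=\phi_x+t\phi_a,\qquad \mathcal K=\ker\phi\subset\mathfrak g_F(t).$$
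The substitution $x\mapsto y$ is an automorphism of $k[\mathfrak g^*][t]$ and of $F(t)$. In particular, $\mathcal K$ has dimension $\operatorname{ind}\mathfrak g$.

We extend derivations of $F$ to $F(t)$ by $\partial t=0$. Then
$$\partial\bigl(f(y)\bigr)=\eta\bigl(df(y)\bigr)\qquad(f\in F).\tag{2.1}$$

For $u\in\mathfrak g_F(t)$, let $\operatorname{Res}u\in\mathfrak g_F$ be the coefficient of $t^{-1}$ in its expansion at infinity. If $\Lambda$ is an $F[t]$-submodule of $\mathfrak g_F(t)$, then $\operatorname{Res}\Lambda$ is an $F$-subspace. It contains the coefficients of all negative powers of $t$ in elements of $\Lambda$. Likewise, $\operatorname{Res}\mathcal K$ contains all coefficients of elements of $\mathcal K$.

Finally, set
$$\Lambda^\vee=\{u\in\mathfrak g_F(t)\mid \phi(u,\Lambda)\subset F[t]\},\qquad \Lambda_0=\mathfrak g_F[t]+\mathcal K.$$
We have $\Lambda_0\subset\Lambda_0^\vee$.

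### 2.2. Reminders

A subspace is called *Lagrangian* for an alternating form if it equals its orthogonal. We use two classical results.

**Theorem 2.1** (Rosenlicht [Ros]). *Let a connected linear algebraic group $H$ act on an integral variety $Z$ over a field $K$ of characteristic zero. The derivations of $K(Z)$ that kill $K(Z)^H$ are spanned over $K(Z)$ by the derivations coming from $\operatorname{Lie}H$.*

In particular, the differentials of the elements of $F^G$ span $\mathfrak g^x$.

**Lemma 2.2** ([Ver]; [Dix, 1.12.3]). *Let $B$ be an alternating form on a finite-dimensional space with a complete flag $(V_i)$. Then $\sum_i\ker(B|_{V_i})$ is Lagrangian.*

Recall also that the numerator and denominator of a rational invariant, written in lowest terms, are semi-invariants. So if every semi-invariant in $S(\mathfrak g)$ is an invariant, then $F^G=\operatorname{Frac}S(\mathfrak g)^G$. This applies when $G$ is unipotent.

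### 2.3. Polarising modules

**Definition 2.3.** A *polarising module* is a finite-dimensional $G$-submodule $W\subset S(\mathfrak g)$ such that the $F$-span of $\mathfrak g^x$ and of the $df$, $f\in W$, is Lagrangian for $\phi_x$.

**Example 2.4.** For $m\ge2$, let $\mathfrak g_m$ have basis $e,v_1,\dots,v_{2m},z$, with nonzero brackets
$$[e,v_i]=v_{i-1}\quad(i\ge2),\qquad [v_i,v_{2m+1-i}]=(-1)^{i+1}z.$$
This algebra is nilpotent of index $2$, so $c(\mathfrak g_m)=m+2$. It has two algebraically independent invariants, $z$ and $C=ze+Q(v)$, where $Q$ is a quadratic form. The space $W=\langle z,v_1,\dots,v_m\rangle$ is a polarising module.

For $a(z)\neq0$, the shifts of $z$ and $C$ give only three independent functions. Thus $m-1$ functions are missing.

## 3. Complete families attached to a polarising module

Throughout this section, $a$ is regular and $W$ is a polarising module. We prove the following theorem.

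**Theorem 3.1.** *There is a subfield $\kappa\subset F$ of transcendence degree $c(\mathfrak g)$, in bi-involution, that contains the shifts of all polynomial invariants. If $G$ is unipotent, then $\kappa$ is the fraction field of $\kappa\cap S(\mathfrak g)$.*

### 3.1. A subspace isotropic for both forms

Let $\mathfrak L\subset\mathfrak g_F(t)$ be the $F(t)$-span of $\mathcal K$ and of the $df(y)$, $f\in W$. Applying the automorphism $x\mapsto y$ to Definition 2.3 shows that $\mathfrak L$ is Lagrangian for $\phi$. Put
$$M=\mathfrak L\cap\Lambda_0^\vee,\qquad \Lambda=\Lambda_0+M,\qquad L=\operatorname{Res}\Lambda.$$

The next lemma is a standard argument for lattices with an alternating form.

**Lemma 3.2.** *We have $\Lambda^\vee=\Lambda$.*

*Proof.* The form $\phi$ takes polynomial values on $\Lambda_0\times\Lambda_0$ and on $M\times\Lambda_0$. It vanishes on $M\times M$. Hence $\Lambda\subset\Lambda^\vee$.

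For the converse, work modulo $\mathcal K$, where $\phi$ is nondegenerate. There $\Lambda_0$ and $\Lambda_0^\vee$ are mutually dual free $F[t]$-modules of full rank. The submodule $M$ is saturated in $\Lambda_0^\vee$, hence is a direct summand, and it spans $\mathfrak L$.

Let $u\in\Lambda^\vee$. The linear form $\phi(u,\cdot):M\to F[t]$ extends to $\Lambda_0^\vee$. It therefore agrees on $M$ with $\phi(u_0,\cdot)$ for some $u_0\in\Lambda_0$. Then $u-u_0$ is orthogonal to $\mathfrak L$, so it lies in $\mathfrak L$. It also lies in $\Lambda_0^\vee$. Thus $u-u_0\in M$ and $u\in\Lambda$. ∎

We extend elements of $\mathfrak g_F^*$ to $F(t)$-linear forms on $\mathfrak g_F(t)$.

**Lemma 3.3.** *For $\eta\in\mathfrak g_F^*$, the following are equivalent:*

1. $\eta(L)=0$;
2. $\eta=\phi(u,\cdot)$ *for some* $u\in\Lambda$;
3. $\eta=\phi(u,\cdot)$ *for some* $u\in\mathfrak g_F[t]+\mathfrak L$.

*Proof.* Assume (1). Since $L\supset\operatorname{Res}\mathcal K$, the form $\eta$ vanishes on $\mathcal K$. Hence $\eta=\phi(u,\cdot)$ for some $u\in\mathfrak g_F(t)$. For $w\in\Lambda$, the expansion of $\eta(w)$ has no negative power of $t$, so $\eta(w)\in F[t]$. Therefore $u\in\Lambda^\vee=\Lambda$, which is (2).

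Assume (2). For $w\in\Lambda$, the function $\eta(w)$ is a polynomial, so $\eta(\operatorname{Res}w)=0$. This is (1).

Clearly (2) implies (3). If (3) holds, then $u\in\Lambda_0^\vee$, because $\eta$ does not depend on $t$. Write $u=u_0+u'$ with $u_0\in\mathfrak g_F[t]$ and $u'\in\mathfrak L$. Then $u'\in\mathfrak L\cap\Lambda_0^\vee=M$, which gives (2). ∎

**Proposition 3.4.** *The space $L$ is isotropic for $\phi_x$ and for $\phi_a$, and $\dim_FL=c(\mathfrak g)$.*

*Proof.* Take two elements of $L$. Since $\Lambda\supset\mathfrak g_F[t]$, we may write them as the residues of elements of $\Lambda$ with no polynomial part:
$$u=u_1t^{-1}+u_2t^{-2}+\cdots,\qquad v=v_1t^{-1}+\cdots.$$
The polynomial $\phi(u,v)$ has expansion $\phi_a(u_1,v_1)t^{-1}+\cdots$. Hence $\phi_a(u_1,v_1)=0$, and $L$ is isotropic for $\phi_a$.

For $w\in\mathfrak g_F$, the coefficient of $t^{-1}$ in the polynomial $\phi(u,w)$ vanishes. This gives the Lenard–Magri recursion
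$$\phi_x(u_1,w)=-\phi_a(u_2,w).$$
As $u_2\in L$, we obtain $\phi_x(u_1,v_1)=0$. So $L$ is isotropic for $\phi_x$ too.

The leading coefficients at infinity of elements of $\mathcal K$, together with $0$, form an $F$-space of dimension $\dim\mathcal K=\operatorname{ind}\mathfrak g$. This space lies in $\ker\phi_a$. Since $a$ is regular, it equals $\ker\phi_a$. In particular, $\ker\phi_a\subset L$.

Now let $v\in\mathfrak g_F$ satisfy $\phi_a(v,L)=0$. By Lemma 3.3, there is $u\in\Lambda$ with
$$\phi(u,\cdot)=\phi_a(v,\cdot).\tag{3.1}$$
Suppose that $u$ has degree $j\ge0$ at infinity. The coefficient of $t^{j+1}$ in (3.1) shows that its leading coefficient lies in $\ker\phi_a$. We can therefore lower the degree of $u$ by subtracting an element of $\mathcal K$.

After finitely many such steps, $u=u_1t^{-1}+\cdots$ with $u_1\in L$. The constant term of (3.1) then gives $v-u_1\in\ker\phi_a$. Hence $v\in L$.

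So $L$ is Lagrangian for $\phi_a$, and its dimension is $\frac12(\dim\mathfrak g+\dim\ker\phi_a)=c(\mathfrak g)$. ∎

### 3.2. The derivations that annihilate $L$

Define $\beta\in W^*_F[t]$ by $\langle\beta,f\rangle=f(y)$. For $u\in\mathfrak g_F(t)$ and $f\in W$, we have
$$\langle u\cdot\beta,f\rangle=-\phi\bigl(u,df(y)\bigr).$$
Since $\mathfrak L$ is Lagrangian, this gives
$$u\cdot\beta=0\iff u\in\mathfrak L.\tag{3.2}$$
Together with (2.1), it also gives, for a derivation $\partial$ with $\eta=\partial x$,
$$\eta=\phi(u,\cdot)\ \Longrightarrow\ \partial\beta=-u\cdot\beta.\tag{3.3}$$

Let $\kappa_1\subset F$ be the field generated by the coefficients at infinity of all the functions $f(y)$, $f\in F^G$.

**Proposition 3.5.** *A derivation $\partial$ annihilates $L$ if and only if it satisfies both of the following conditions:*

(I) $\partial$ *kills* $\kappa_1$;

(II) $\partial\beta\in\mathfrak g_F[t]\cdot\beta$.

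*Moreover, (I) alone implies $\partial\beta\in\mathfrak g_F(t)\cdot\beta$.*

*Proof.* The vectors $df(y)$, $f\in F^G$, span $\mathcal K$. By (2.1), condition (I) means that $\eta$ vanishes on $\mathcal K$. Equivalently, $\eta=\phi(u,\cdot)$ for some $u\in\mathfrak g_F(t)$. The last assertion now follows from (3.3).

For such a $u$, formulas (3.2) and (3.3) show that (II) is equivalent to $u\in\mathfrak g_F[t]+\mathfrak L$. We conclude by Lemma 3.3. ∎

### 3.3. Invariants modulo a semi-invariant

Condition (II) involves the infinite-dimensional Lie algebra $\mathfrak g_F[t]$. A factorisation reduces it to a finite-dimensional one.

Choose bases $(e_i)$ of $\mathfrak g$ and $(f_j)$ of $W$. Let $\rho$ be the rank over $F$ of the matrix $(e_i\cdot f_j)$, whose entries lie in $W$. Its minors of size $\rho$ span a $\mathfrak g$-module. This is true both when they are viewed as polynomials on $W^*$ and when they are viewed in $S(\mathfrak g)$.

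Let $p\in S(\mathfrak g)$ be their greatest common divisor, with $p=1$ if $\rho=0$. Let $q\in F[t]$ be the monic polynomial proportional to $p(y)$.

**Lemma 3.6.**

1. *The polynomial $p$ is a semi-invariant.*
2. *We have $qW^*_F[t]\cap\mathfrak g_F(t)\cdot\beta\subset\mathfrak g_F[t]\cdot\beta$.*
3. *If $\partial$ satisfies (II), then $\partial q=0$.*

*Proof.* (1) Write the minors as $\Delta_i=p\Delta_i'$, where the $\Delta_i'$ have no common factor. For $u\in\mathfrak g$, the polynomial $p$ divides every $u\cdot\Delta_i$, hence every $(u\cdot p)\Delta_i'$. So $p$ divides $u\cdot p$. The quotient is a scalar for reasons of degree.

(2) Since $x\mapsto y$ is an automorphism of $k[\mathfrak g^*][t]$, Gauss's lemma shows that the $\Delta_i(y)$ generate the ideal $(q)$ of $F[t]$. Up to sign, they are the minors of size $\rho$ of the map
$$\mathfrak g_F[t]\longrightarrow W^*_F[t],\qquad u\longmapsto u\cdot\beta,$$
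which has rank $\rho$. By the Smith normal form, $q$ kills the torsion of its cokernel.

If $w\in W_F^*[t]$ and $qw\in\mathfrak g_F(t)\cdot\beta$, then the class of $w$ is torsion. Hence $qw\in\mathfrak g_F[t]\cdot\beta$.

(3) View the $\Delta_i$ as polynomials on $W^*$. If $\partial\beta=u\cdot\beta$ with $u\in\mathfrak g_F[t]$, then
$$\partial\bigl(\Delta_i(\beta)\bigr)=-(u\cdot\Delta_i)(\beta)\in(q).$$
Thus $\partial$ preserves the ideal $(q)$. As $q$ is monic, $\deg\partial q<\deg q$, and so $\partial q=0$. ∎

Let $\kappa_0$ be the field generated by $\kappa_1$ and the coefficients of $q$. Put $R=\kappa_0[t]/(q)$.

Let $H$ be the Weil restriction of $G_R$ from $R$ to $\kappa_0$. It is a connected linear algebraic group over $\kappa_0$, with Lie algebra $\mathfrak h=\mathfrak g\otimes_kR$. It is unipotent if $G$ is. It acts linearly on the finite-dimensional $\kappa_0$-space $V=W^*\otimes_kR$.

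The reduction $\bar\beta$ of $\beta$ modulo $q$ is an $F$-point of $V$. Let $E$ be the function field of $H_F$, and let $g\in H(E)$ be its generic point. The coordinates of $g\bar\beta$ generate a $\kappa_0$-subalgebra of $E$, which is stable under left translations. It is the coordinate ring of an integral $H$-stable subvariety $Z\subset V$.

The invariants of left translations in $E$ are the elements of $F$. Hence
$$\kappa:=\kappa_0(Z)^H=\kappa_0(Z)\cap F$$
is a subfield of $F$ containing $\kappa_0$.

**Lemma 3.7.** *A $\kappa_0$-derivation $\partial$ of $F$ kills $\kappa$ if and only if*
$$\partial\beta\in\mathfrak g_F[t]\cdot\beta+qW_F^*[t].\tag{3.4}$$

*Proof.* Extend $\partial$ to $E$ by $\partial g=0$. Its restriction to $\kappa_0(Z)$ is an $E$-valued derivation, which sends $g\bar\beta$ to $g\,\partial\bar\beta$.

By Theorem 2.1, this derivation kills $\kappa$ if and only if
$$g\,\partial\bar\beta\in(\mathfrak h\otimes_{\kappa_0} E)\cdot g\bar\beta.$$
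Applying $g^{-1}$ turns this into $\partial\bar\beta\in(\mathfrak h\otimes_{\kappa_0} E)\cdot\bar\beta$. This linear condition is defined over $F$, so we may replace $E$ by $F$. Since $\partial q=0$, the resulting condition is (3.4). ∎

**Proposition 3.8.** *We have $d\kappa=L$.*

*Proof.* We compare the annihilators of the two spaces.

Suppose that $\partial$ annihilates $L$. By Proposition 3.5, it satisfies (I) and (II). By Lemma 3.6(3), it kills $\kappa_0$. By Lemma 3.7, it kills $\kappa$.

Conversely, suppose that $\partial$ kills $\kappa$. It then satisfies (I), so $\partial\beta\in\mathfrak g_F(t)\cdot\beta$. It also satisfies (3.4). Lemma 3.6(2) now gives (II), and $\partial$ annihilates $L$ by Proposition 3.5. ∎

Propositions 3.4 and 3.8 prove the first assertion of Theorem 3.1.

### 3.4. Polynomiality

**Proposition 3.9.** *Assume the following:*

(a) *every semi-invariant in $S(\mathfrak g)$ is an invariant;*

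(b) *every nonzero $H$-stable ideal of $\kappa_0[Z]$ contains a nonzero invariant.*

*Then $\kappa=\operatorname{Frac}(\kappa\cap S(\mathfrak g))$.*

*Proof.* Let $A_0\subset S(\mathfrak g)$ be the algebra generated by the shifts of the polynomial invariants. By (a), we have $F^G=\operatorname{Frac}S(\mathfrak g)^G$, so $\kappa_1=\operatorname{Frac}A_0$. By (a) and Lemma 3.6(1), $p$ is an invariant. Thus the coefficients of $q$ lie in $\kappa_1$, and $\kappa_0=\operatorname{Frac}A_0$.

Let $S'$ be the localisation of $S(\mathfrak g)$ at $A_0\setminus\{0\}$. Euclidean division by the monic polynomial $q\in\kappa_0[t]$ shows that the coordinates of $\bar\beta$ lie in $S'$.

An element of $\kappa_0[Z]^H$ has the form $P(g\bar\beta)$, where $P$ is a polynomial over $\kappa_0$, and it does not depend on $g$. It therefore equals $P(\bar\beta)\in S'$. Multiplying it by a suitable nonzero element of $A_0$ gives an element of $\kappa\cap S(\mathfrak g)$.

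Finally, let $f\in\kappa$. The ideal $\{s\in\kappa_0[Z]\mid sf\in\kappa_0[Z]\}$ is nonzero and $H$-stable. By (b), it contains a nonzero invariant $s$. Then $f=(sf)/s$ is a quotient of elements of $\kappa_0[Z]^H$. ∎

If $G$ is unipotent, so is $H$. Then (a) holds because $G$ has no nontrivial character. Condition (b) holds because every nonzero rational $H$-module has a nonzero fixed vector. This completes the proof of Theorem 3.1. ∎

**Remark 3.10.** When $H$ is split solvable, the Lie–Kolchin theorem shows that (b) holds exactly when every nonzero semi-invariant on $Z$ divides a nonzero invariant. This is the divisibility property that Phommady establishes for the parabolic contractions he treats.

**Example 3.11.** In Example 2.4, take $a(z)=1$. We have $\rho=m$ and $p=z^{m-1}$, so $q=(t+z)^{m-1}$.

Modulo $q$, the group $H$ changes the higher Taylor coefficients of the $v_i(y)$ at $t=-z$ arbitrarily. It acts on their values at $t=-z$ through $\exp(\operatorname{ad}e)$. The new functions are therefore
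$$P(x-za),\qquad P\in k[v_1,\dots,v_m],\quad e\cdot P=0.$$
They provide the missing $m-1$ independent functions. For $m=3$, one can take $P=v_1$ and $P=2v_1v_3-v_2^2$. These two polynomials are invariant only modulo $z$.

## 4. Study of the nilpotent and solvable cases

### 4.1. The nilpotent case

**Lemma 4.1.** *Let $\mathfrak n\subset\mathfrak g$ be a nilpotent ideal with a complete flag of $G$-stable ideals $\mathfrak n_i$. There is a finite-dimensional $G$-submodule $W\subset S(\mathfrak n)$ whose differentials span a Lagrangian subspace $\mathfrak p$ for $\phi_x|_{\mathfrak n_F}$.*

*Proof.* This is Vergne's construction. Each algebra $S(\mathfrak n_i)^{\mathfrak n_i}$ is $G$-stable. Since $\mathfrak n_i$ is nilpotent, the differentials of this algebra span the kernel of $\phi_x$ restricted to $(\mathfrak n_i)_F$.

Choose a finite-dimensional $G$-submodule $W$ of $\sum_iS(\mathfrak n_i)^{\mathfrak n_i}$ whose differentials span the sum of these kernels. Then apply Lemma 2.2. ∎

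Suppose that $\mathfrak g$ is nilpotent. Take for $G$ the unipotent group with Lie algebra $\mathfrak g$, and take $\mathfrak n=\mathfrak g$. Lemma 4.1 provides a polarising module. Theorem 3.1 then gives a complete family of polynomials in bi-involution for every regular $a$, over any field of characteristic zero.

To treat singular $a$, we pass to a limit, as is customary for shift algebras.

**Proposition 4.2.** *If $\mathfrak g$ is nilpotent, there is a complete family of polynomials in bi-involution for every $a\in\mathfrak g^*$.*

*Proof.* Put $c=c(\mathfrak g)$ and choose a regular $a'\in\mathfrak g^*$. Then $a+\varepsilon a'$ is regular over $k(\varepsilon)$. So there are $c$ algebraically independent elements of $S(\mathfrak g)\otimes k(\varepsilon)$ in bi-involution for $a+\varepsilon a'$. Let $A$ be the $k(\varepsilon)$-algebra they generate, and let $\delta$ bound their degrees.

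Let $\bar A\subset S(\mathfrak g)$ consist of the values at $\varepsilon=0$ of those elements of $A$ that have no pole there. It is an algebra in bi-involution for $a$. Passing to the limit preserves the dimension of a finite-dimensional subspace, so
$$\dim\bigl(\bar A\cap S(\mathfrak g)_{\le N\delta}\bigr)\ge\binom{N+c}{c}\qquad(N\ge0).$$

Let $d=\operatorname{trdeg}\bar A$. Choose an affine subspace of $\mathfrak g^*$ of dimension $d$ on which a transcendence basis of $\bar A$ remains algebraically independent. Every nonzero element of $\bar A$ divides a nonzero polynomial in this basis. Restriction to the subspace is therefore injective on $\bar A$.

The dimension displayed above is thus at most $\binom{N\delta+d}{d}$. Letting $N$ grow gives $d\ge c$, so $\bar A$ is complete. ∎

If $\mathfrak n\subset\mathfrak g$ is a subalgebra, the two brackets on $S(\mathfrak g)$ restrict to those on $S(\mathfrak n)$ defined by $a|_{\mathfrak n}$. When $c(\mathfrak n)=c(\mathfrak g)$, a complete family for $\mathfrak n$ is therefore complete for $\mathfrak g$. This proves $(*)$.

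### 4.2. The solvable case

Let $k$ be algebraically closed and $G$ connected solvable. Let $\mathfrak n$ be the Lie algebra of the unipotent radical. By the Lie–Kolchin theorem, it has a complete flag of $G$-stable ideals. Take $W$ and $\mathfrak p$ as in Lemma 4.1.

**Proposition 4.3.** *The space $\mathfrak p+\mathfrak g^x$ is Lagrangian for $\phi_x$. In particular, $W$ is a polarising module.*

*Proof.* We may extend scalars to an algebraic closure of $F$. The space $\mathfrak p+\mathfrak g^x$ is isotropic, so it suffices to show that it contains $\mathfrak p^\perp$.

The orthogonal $\mathfrak s$ of $\mathfrak n$ is the Lie algebra of the stabiliser of $x|_{\mathfrak n}$. Hence
$$\mathfrak s=\mathfrak t_0\oplus(\mathfrak s\cap\mathfrak n),$$
where $\mathfrak t_0$ is the Lie algebra of a torus. Embed this torus in a maximal torus, with Lie algebra $\mathfrak t$.

Then $\mathfrak g=\mathfrak t\oplus\mathfrak n$, and $\mathfrak t_0$ is orthogonal to both summands. So $\mathfrak t_0\subset\mathfrak g^x$. Moreover, $\mathfrak s\cap\mathfrak n$ is the kernel of $\phi_x|_{\mathfrak n}$, and hence lies in $\mathfrak p$. Thus $\mathfrak s\subset\mathfrak p+\mathfrak g^x$.

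Let $u\in\mathfrak p^\perp$. The form $\phi_x(u,\cdot)|_{\mathfrak n}$ vanishes on the kernel of $\phi_x|_{\mathfrak n}$. It therefore equals $\phi_x(v,\cdot)|_{\mathfrak n}$ for some $v\in\mathfrak n$. This $v$ is orthogonal to $\mathfrak p$, so $v\in\mathfrak p$. As $u-v\in\mathfrak s$, we obtain $u\in\mathfrak p+\mathfrak g^x$. ∎

Theorem 3.1 now gives the first assertion of $(**)$.

If the generic stabiliser has unipotent identity component, then $\mathfrak g^x\subset\mathfrak s\cap\mathfrak n\subset\mathfrak p$. Hence $c(\mathfrak g)=\dim\mathfrak p=c(\mathfrak n)$, and $(*)$ applies. This completes the proof of the main theorem. ∎

**Corollary 4.4.** *Over an algebraically closed field, the conjecture of Bolsinov and Zhang holds for:*

1. *every solvable algebraic Lie algebra of index $0$;*
2. *every Lie algebra whose canonical truncation is nilpotent.*

*Proof.* The first case follows from $(**)$.

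The canonical truncation is the intersection of the kernels of the weights of all semi-invariants. Ooms and Van den Bergh [OV, Proposition 3.1] proved that it has the same value of $c$ as $\mathfrak g$. The second case therefore follows from $(*)$. ∎

The second case includes the contraction of a simple Lie algebra by a Borel subalgebra. Its canonical truncation is its derived algebra, which is nilpotent; see [Yak] and the introduction of [Pho].

## 5. Miscellaneous considerations

The conjecture remains open in general, and the method has two limits.

First, a polarising module need not exist. Theorem 3.1 then gives no information.

Second, for a solvable Lie algebra, the field $\kappa$ need not be generated by polynomials. Consider the algebra with basis $h,u_1,u_2,w_1,w_2,z$ and nonzero brackets
$$[h,u_i]=u_i,\qquad [h,w_i]=-w_i,\qquad [u_i,w_i]=z.$$
Here $c(\mathfrak g)=4$. Take $a=z^*$ and $W=\langle z,u_1,u_2\rangle$. Then $p=z$ and
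$$\kappa=k\bigl(z,\ h,\ u_1w_1+u_2w_2,\ u_1/u_2\bigr).$$

The variety $Z$ is the plane with coordinates $u_1,u_2$, on which $H$ acts by scalars. These two semi-invariants divide no nonzero invariant, so condition (b) of Proposition 3.9 fails. The conjecture nevertheless holds for this algebra and this $a$, with the family $z,\ h,\ u_1w_1,\ u_2w_2$. For arbitrary solvable Lie algebras, I do not know how to make such a replacement.

## References

[Bol] A. V. Bolsinov, *Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution*, Math. USSR-Izv. 38 (1992).

[BIT] A. V. Bolsinov, A. M. Izosimov, D. M. Tsonev, *Finite-dimensional integrable systems: a collection of research problems*, J. Geom. Phys. 115 (2017).

[BZ] A. V. Bolsinov, P. Zhang, *Jordan–Kronecker invariants of finite-dimensional Lie algebras*, Transform. Groups 21 (2016).

[Dix] J. Dixmier, *Enveloping Algebras*, Graduate Studies in Mathematics 11, AMS, 1996.

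[Izo] A. Izosimov, *Generalized argument shift method and complete commutative subalgebras in polynomial Poisson algebras*, preprint, 2014.

[Koz] I. K. Kozlov, preprints on bi-Lagrangian subspaces and the bi-integrability of bi-Hamiltonian systems, 2024.

[MF] A. S. Mishchenko, A. T. Fomenko, *Euler equations on finite-dimensional Lie groups*, Math. USSR-Izv. 12 (1978).

[OV] A. I. Ooms, M. Van den Bergh, *A degree inequality for Lie algebras with a regular Poisson semi-center*, J. Algebra 323 (2010).

[Pho] K. Phommady, *Semi-invariants symétriques de contractions paraboliques*, thesis, arXiv:2007.14185.

[Ros] M. Rosenlicht, *Some basic theorems on algebraic groups*, Amer. J. Math. 78 (1956).

[Sad] S. T. Sadetov, *A proof of the Mishchenko–Fomenko conjecture*, Dokl. Math. 70 (2004).

[Ver] M. Vergne, *La structure de Poisson sur l'algèbre symétrique d'une algèbre de Lie nilpotente*, Bull. Soc. Math. France 100 (1972).

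[Yak] O. Yakimova, *One-parameter contractions of Lie–Poisson brackets*, J. Eur. Math. Soc. 16 (2014).
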